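\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ra}{\rightarrow}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\divi}{\operatorname{div}}

\title{Genus one curves of every index, without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Clark's theorem that over any number field, each positive integer is the index of infinitely many genus one curves. Each curve is obtained by corestricting the Kummer class of a single prime element. The proof uses no duality theorem and no information about Mordell-Weil or Shafarevich-Tate groups, and it works for any prescribed Jacobian.
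\end{abstract}

\maketitle

\section{Introduction}
\noindent
A genus one curve $C$ over a number field $K$ is a torsor under its Jacobian $E$, and so has a class $\eta \in H^1(K,E)$. The \emph{period} of $C$, or of $\eta$, is the order of this class. The \emph{index} is the positive generator of the group of degrees of $K$-rational divisors on $C$. By Riemann-Roch, it is also the smallest degree of a closed point. If $C$ has a point over a finite extension $L/K$, then $[L:K]\eta = \cores_{L/K}\res_{L/K}\eta = 0$. Hence the period divides the index.

\medskip\noindent
Lang and Tate \cite{LT} constructed classes of index $n$ when $E(K)$ has a point of order $n$, and asked whether all indices occur over $\Q$. Stein \cite{Stein} used Heegner points to obtain, over any number field, all indices not divisible by $8$. Clark \cite{Clark} then obtained all indices, each infinitely often. His proof combines Tate local duality, the global duality sequence for Weil-Ch\^atelet groups, and Kolyvagin's theorem that a particular elliptic curve over $\Q$ has trivial Mordell-Weil and Shafarevich-Tate groups. The extension to infinite finitely generated fields by Clark and Lacy \cite{CL} uses the same three inputs. In another direction, Clark and Sharif \cite{CS} and Sharif \cite{Sharif1}, \cite{Sharif2} studied the period-index obstruction map. This led to Sharif's theorem that for any $E/K$, every pair $(P,I)$ with $P \mid I \mid P^2$ occurs as the period and index of a class in $H^1(K,E)$.

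\medskip\noindent
We prove the following statement directly. Here $\eta_u$ denotes the image of $\eta$ in $H^1(K_u,E)$, for a place $u$ of $K$.

\begin{thm}\label{main}
Let $E$ be any elliptic curve over a number field $K$, and let $n \geq 2$. For infinitely many finite places $v$ of $K$, there is a class $\eta \in H^1(K,E)$ of period $n$ and index $n$ such that $\eta_v$ has order $n$ and $\eta_u = 0$ for all places $u \neq v$.
\end{thm}

\begin{cor}[Clark]\label{curves}
For every number field $K$ and every $n \geq 1$, there are infinitely many pairwise nonisomorphic genus one curves over $K$ of index $n$.
\end{cor}

\noindent
Corollary \ref{curves} is the main result of \cite{Clark}. Theorem \ref{main} also gives Theorems 1, 3 and 8 of that paper, with their hypotheses on $E$ removed. (The only class of index $1$ is zero, so assertions about infinitely many \emph{classes} are to be read with $n \geq 2$.)

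\medskip\noindent
The idea is as follows. Over a suitable extension $F/K$, the construction of Lang and Tate gives classes which are locally nontrivial at just one place, as remarked in \cite[\S 1.3]{CS}. A class with this property has index equal to its period, by a theorem of Olson \cite[Thm.~15]{Olson} which is also the key to \cite{Clark}. To return from $F$ to $K$ we corestrict. This device and the choice of primes are due to Sharif and to Clark and Sharif; indeed, our classes are essentially the case $\ell = 1$ of those in \cite[\S 4]{Sharif1}. The simplification offered here is that their period-index obstruction need not be computed. Corestriction preserves the property of being supported at one place, and it preserves the local class there if the place has degree one.

\medskip\noindent
Section 2 treats classes supported at one place and includes a proof of Olson's theorem. Section 3 proves Theorem \ref{main} and Corollary \ref{curves}. Section 4 discusses base change and compares the argument with earlier ones.

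\section{Classes supported at one place}
\noindent
We write $G_k$ for the absolute Galois group of a field $k$. All cochains are continuous. Apart from basic facts on elliptic curves and Galois cohomology, we use two classical theorems about number fields.

\medskip\noindent
(A) \emph{Dirichlet's theorem for ray classes} \cite[VII.13.2]{Neukirch}. Let $\mathfrak m$ be a nonzero ideal in the ring of integers of a number field. The prime ideals having a totally positive generator $\pi \equiv 1 \pmod{\mathfrak m}$ form a set of positive Dirichlet density.

\medskip\noindent
(B) \emph{The Hasse principle and reciprocity law for the Brauer group} \cite[8.1.17]{NSW}. For a number field $K$, the sequence $0 \ra \Br(K) \ra \bigoplus_u \Br(K_u) \ra \Q/\Z$ is exact, and the last map is injective on each summand. Thus an element of $\Br(K)$ which vanishes at all places but at most one is zero.

\medskip\noindent
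Let $E$ be an elliptic curve over a number field $K$. We say that $\eta \in H^1(K,E)$ is \emph{supported at} the place $v$ if $\eta_u = 0$ for all places $u \neq v$.

\begin{prop}\label{transfer}
Let $F/K$ be a finite extension, and let $\pp$ be a place of $F$ above $v$ with $F_\pp = K_v$. If $\alpha \in H^1(F,E)$ is supported at $\pp$, then $\eta = \cores_{F/K}\alpha$ is supported at $v$, and $\eta_v = \alpha_\pp$.
\end{prop}

\begin{proof}
Let $u$ be a place of $K$. The double coset formula \cite[1.5.6]{NSW}, applied to the subgroups $G_F$ and $G_{K_u}$ of $G_K$, gives the usual local expression for a corestriction:
\[ \eta_u = \sum_{w \mid u} \cores_{F_w/K_u} \alpha_w. \]
Every term with $w \neq \pp$ is zero, and $\cores_{F_\pp/K_v}$ is the identity.
\end{proof}

\noindent
The next result is Olson's; see also \cite[Prop.~6]{Clark}, and \cite{Cassels} for everywhere locally trivial classes. We write out the standard argument.

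\begin{prop}\label{olson}
If $\eta \in H^1(K,E)$ is supported at one place and $n\eta = 0$ with $n \geq 1$, then the index of $\eta$ divides $n$.
\end{prop}

\begin{proof}
Let $C$ be the corresponding torsor and take $x \in C(\Kb)$. The cocycle $\sigma \mapsto \sigma x - x$ represents $\eta$, so there is $R \in E(\Kb)$ with $n(\sigma x - x) = \sigma R - R$ for all $\sigma \in G_K$. Consider the degree $n$ divisor $D = (n-1)[x] + [x - R]$. Under $\operatorname{Pic}^0(C_{\Kb}) \cong E(\Kb)$, the class of $\sigma D - D$ corresponds to $n(\sigma x - x) - (\sigma R - R) = 0$. Choose $f_\sigma \in \Kb(C)^\times$, depending only on $\sigma D$, with $\divi f_\sigma = \sigma D - D$. Then
\[ c(\sigma,\tau) = f_\sigma \cdot \sigma(f_\tau) / f_{\sigma\tau} \]
has divisor zero. So $c$ is a $2$-cocycle with values in $\Kb^\times$, and defines a class in $\Br(K)$.

Suppose $\eta_u = 0$. Then $C(K_u) \cong E(K_u)$ is infinite, so it contains a point $y$ outside the supports of the finitely many divisors $\sigma D$. Evaluating at $y$ shows that the restriction of $c$ to $G_{K_u}$ is the coboundary of $\sigma \mapsto f_\sigma(y)$. By (B), the class of $c$ in $\Br(K)$ is therefore zero.

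After multiplying the $f_\sigma$ by constants, we may thus assume that $c = 1$. Hilbert's Theorem 90 for $\Kb(C)/K(C)$ now gives $g \in \Kb(C)^\times$ with $f_\sigma = \sigma(g)/g$ for all $\sigma$. The divisor $D - \divi g$ is $K$-rational of degree $n$.
\end{proof}

\section{The proofs of Theorem \ref{main} and Corollary \ref{curves}}
\noindent
We need one standard local fact (compare \cite{LT}).

\begin{lemma}\label{local}
Let $k$ be a finite extension of $\Q_p$, let $E/k$ be an elliptic curve with good reduction, and suppose $p \nmid n$. A continuous homomorphism $\chi: G_k \ra E(k)[n]$ has trivial class in $H^1(k,E)$ if and only if it vanishes on the inertia group $I \subset G_k$.
\end{lemma}

\begin{proof}
Reduction $E(\overline{k}) \ra \widetilde{E}(\Fpb)$ is a $G_k$-equivariant homomorphism, and $I$ acts trivially on its target. It restricts to an isomorphism $T \ra \widetilde{T}$ between the subgroups of points of finite order prime to $p$ \cite[VII.3.1 and III.6.4]{Silverman}. In particular, $I$ acts trivially on $T$.

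Suppose $\chi(\sigma) = \sigma R - R$ for some $R \in E(\overline{k})$ and all $\sigma$. For $\sigma \in I$, the point $\chi(\sigma) \in T$ reduces to zero, so it is zero.

Conversely, suppose $\chi(I) = 0$, and let $\phi \in G_k$ be a lift of Frobenius. On $\widetilde{E}(\Fpb)$, the map $\phi - 1$ is given by a nonzero isogeny. It is therefore surjective on this torsion group, and hence on its prime-to-$p$ part $\widetilde{T} \cong T$. Choose $R \in T$ with $\phi R - R = \chi(\phi)$. The cocycles $\chi$ and $\sigma \mapsto \sigma R - R$ agree on $\phi$ and on $I$. These topologically generate $G_k$, so the two cocycles are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a finite extension $F/K$ such that $\mu_n \subset F$ and $E(F)$ has a point of order $n$. Fix an injective homomorphism $\iota: \mu_n \ra E(F)$. Let $S$ be the finite set of places of $F$ which are archimedean, divide $n$, or are of bad reduction for $E$.

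Each subgroup $F_w^{\times n} \subset F_w^\times$ is open. So for a suitable $\mathfrak m$, every totally positive $\pi \equiv 1 \pmod{\mathfrak m}$ is an $n$th power in $F_w$ for all $w \in S$. The primes of $F$ which are ramified over $\Q$ or have residue degree greater than one have density zero. By (A), there are therefore infinitely many prime ideals $\pp \notin S$ of $F$ such that
\[ F_\pp = \Q_p, \qquad \pp = (\pi) \ \text{ with } \ \pi \in F_w^{\times n} \text{ for all } w \in S, \]
where $p$ is the residue characteristic of $\pp$. Fix one, and let $v$ be the place of $K$ below it. Then $F_\pp = K_v$.

Let $\alpha \in H^1(F,E)$ be the class of the homomorphism
\[ \chi: G_F \ra E(F)[n], \qquad \chi(\sigma) = \iota\left( \frac{\sigma(\sqrt[n]{\pi})}{\sqrt[n]{\pi}} \right). \]
Clearly $n\alpha = 0$. We compute $\alpha_w$ for each place $w$ of $F$.

\smallskip\noindent
a) If $w \in S$, then $\sqrt[n]{\pi} \in F_w$. So $\chi$ vanishes on $G_{F_w}$, and $\alpha_w = 0$.

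\smallskip\noindent
b) If $w \notin S$ and $w \neq \pp$, then $n$ and $\pi$ are units at $w$. So $F_w(\sqrt[n]{\pi})/F_w$ is unramified, and $\alpha_w = 0$ by Lemma \ref{local}.

\smallskip\noindent
c) At $\pp$, the polynomial $X^n - \pi$ is Eisenstein. So $\chi$ maps the inertia group onto $\iota(\mu_n)$, and $m\chi$ vanishes on inertia exactly when $n \mid m$. By Lemma \ref{local}, $\alpha_\pp$ has order $n$.

\smallskip
Now put $\eta = \cores_{F/K}\alpha$, so that $n\eta = 0$. By Proposition \ref{transfer}, $\eta$ is supported at $v$ and $\eta_v = \alpha_\pp$ has order $n$. Hence $\eta$ has period $n$. Its index is a multiple of its period and divides $n$ by Proposition \ref{olson}, so it equals $n$. Finally, infinitely many primes $\pp$ give infinitely many places $v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
For $n = 1$, take elliptic curves with distinct $j$-invariants. For $n \geq 2$, apply Theorem \ref{main} to any $E/K$. The curve attached to $v$ has a point over every completion of $K$ except $K_v$, so distinct places give nonisomorphic curves.
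\end{proof}

\section{Some closing remarks}
\noindent
Clark's curves over a number field $L$ are base changes of curves over $\Q$. Our construction has the same feature. Given a finite extension $L/K$, choose $F$ to contain $L$. Then $L \subset F_\pp = K_v$, so $\res_{L/K}\eta$ still has order $n$. Its index divides that of $\eta$, hence equals $n$. Over $L$, the curve has no local point at the place below $\pp$, and has local points at all places not above $v$. So the curves attached to distinct $v$ remain nonisomorphic over $L$.

\medskip\noindent
The proof in \cite{Clark} shares Proposition \ref{olson} with ours. It finds a local class of order $n$ by local duality and lifts it by global duality. That lifting is the source of the hypotheses on the Mordell-Weil and Shafarevich-Tate groups, and so of the appeal to Kolyvagin. Here all of these steps are replaced by the formula for $\chi$, Lemma \ref{local} and Proposition \ref{transfer}. Not even the weak Mordell-Weil theorem is used.

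\medskip\noindent
In \cite{Sharif1}, the corestricted class is restricted back to the torsion field and written as a twisted norm, and its obstruction is evaluated by theta groups and Hilbert symbols. That calculation is made for prime powers $n$, treats even $n$ separately, and assumes that $\mu_n \subset K$ or that $E$ has a Galois-stable cyclic subgroup of order $n$. (This comparison is with the preprint. We have not consulted the journal version \cite{Sharif2}, and have quoted its unrestricted statement from \cite{CL}.) The present proof needs none of this calculation and treats all $n$ at once. On the other hand, Sharif also obtains curves whose index exceeds their period. By Proposition \ref{olson}, such curves fail to have local points at two or more places, so they lie outside the method of this paper.

\end{document}
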